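\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\KG}{\mathrm{KG}}

\begin{document}

\title{A necklace splitting proof of the generalized Erd\H{o}s--Kneser conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Partition $\{1,\dots,n\}$ into parts of size at most $r$, where $n\ge rk$. Azarpendar and Jafari proved that $\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil$ colors are necessary and sufficient to color the $k$-subsets that meet each part at most once, so that no $r$ pairwise disjoint sets have the same color. This contains the theorems of Lov\'asz and of Alon, Frankl and Lov\'asz, and it implies the lower bound stated by Sarkaria in 1990. We give a short new proof. We lay the parts side by side on a string, divide the string among $r$ thieves so that each gets an equal length of every part, and count the pieces. The count is the same for all $r$ and replaces the labeling construction of the original proof. The only result we quote is the Borsuk--Ulam theorem for $\mathbb Z_p$.
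\end{abstract}

\section{Introduction}

Let $r\ge2$, $k\ge1$ and $n\ge rk$ be integers, and let $\mathcal P=\{P_1,\dots,P_l\}$ be a partition of $[n]=\{1,\dots,n\}$. A subset of $[n]$ is \emph{admissible} if it has at most one element in each part. The vertices of the hypergraph $\KG^r(n,k,\mathcal P)$, introduced by Alishahi and Hajiabolhassan \cite{AH}, are the admissible $k$-subsets, and its edges are the collections of $r$ pairwise disjoint vertices. Its chromatic number $\chi$ is the least number of colors in a \emph{proper} coloring of the vertices, that is, one with no monochromatic edge.

When all parts are singletons, this is the usual Kneser hypergraph. Its chromatic number was found by Lov\'asz \cite{L} for $r=2$, and by Alon, Frankl and Lov\'asz \cite{AFL} for all $r$, confirming conjectures of Kneser and Erd\H{o}s. Aslam, Chen, Coldren, Frick and Setiabrata \cite{F} conjectured that the answer does not change as long as the parts have size at most $r$, and they proved this in many cases. The full conjecture was settled by Azarpendar and Jafari \cite{AJ}. Our purpose is to give a simpler proof of their theorem.

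\begin{theorem}\label{main}
Let $r\ge2$, $k\ge1$ and $n\ge rk$. If every part of $\mathcal P$ has at most $r$ elements, then
$$\chi(\KG^r(n,k,\mathcal P))=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil.$$
\end{theorem}

The motivation in \cite{F} was a bound stated by Sarkaria \cite{S} and extended by Ziegler \cite{Z}, whose original proofs have a gap for composite $r$; see \cite{LZ}. Given integers $0\le s_i\le r$ for $i\in[n]$, put $S=(s_1,\dots,s_n)$. Let $\KG^r_S(n,k)$ be the hypergraph on all $k$-subsets of $[n]$ whose edges are the multisets of $r$ vertices that cover each $i$ at most $s_i$ times. If some edge consists of $r$ copies of one vertex, we set $\chi=\infty$.

\begin{corollary}\label{cor}
If $\bar n=s_1+\dots+s_n\ge rk$, then
$$\chi(\KG^r_S(n,k))\ge\left\lceil\frac{\bar n-r(k-1)}{r-1}\right\rceil.$$
\end{corollary}

The proof in \cite{AJ} first passes to prime $r$ by a lemma of \cite{F} that refines the partition. It then constructs a labeling for the $\mathbb Z_p$-Tucker lemma of Ziegler \cite{Z} and Meunier \cite{M}. This requires an ordering of subsets, a maximal admissible subface of each face, and an equivariant sign with a separate rule for parts of size exactly $p$. The extension to general set systems in \cite{AJ2} follows the same plan. In the proof below, the partition plays no role in the topology or in the reduction to primes. Both are confined to Lemma \ref{cut}, a statement about cutting an interval. The partition is then handled by one observation: an interval longer than $1$ contains an integer.

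The closest earlier argument is due to Haviv \cite{H}. He placed the ground set on a line and derived the theorem of \cite{AFL}, together with its extension by K\v{r}\'{\i}\v{z} \cite{Kr}, from the consensus division theorem \cite{SS,FHSZ}, using one valuation for each color. We treat the colors in the same way, and Lemma \ref{cut} for prime $r$ is a covering form of that division theorem. The proof of the lemma follows Alon's proof of the necklace splitting theorem \cite{A}, with a product step as in \cite{AFL}. The new ingredients are one extra length condition for each part, and the count which shows that these conditions cost nothing in the bound. The general idea of forcing structure by extra conditions is familiar from the constraint method of Blagojevi\'c, Frick and Ziegler \cite{BFZ}.

The upper bound in Theorem \ref{main} comes from the standard coloring of Erd\H{o}s. Let $T=\left\lceil\frac{n-r(k-1)}{r-1}\right\rceil$, and give a vertex $A$ the color $\min\{\lceil \min A/(r-1)\rceil,\,T\}$. The sets of a given color $c<T$ all meet one fixed set of $r-1$ elements. The sets of color $T$ all lie in one fixed set of $n-(r-1)(T-1)\le rk-1$ elements. In neither case can $r$ of them be pairwise disjoint.

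\section{Proof of Theorem \ref{main}}

We begin with the topological tool. Let $\mathrm E_N(\mathbb Z_p)$ be the join of $N+1$ copies of $\mathbb Z_p$. Concretely, it is the space of non-negative real matrices with rows indexed by $\mathbb Z_p$ and with $N+1$ columns, whose entries sum to $1$ and which have at most one non-zero entry in each column. Let $\omega$ denote the cyclic shift of the rows. The following form of the Borsuk--Ulam theorem goes back to B\'ar\'any, Shlosman and Sz\H{u}cs \cite{BSS}.

\begin{theorem}\label{bu}
Let $p$ be a prime, $m\ge1$ and $N=(p-1)m$. Every continuous map $f:\mathrm E_N(\mathbb Z_p)\to\mathbb R^m$ is constant on some orbit $\{z,\omega z,\dots,\omega^{p-1}z\}$.
\end{theorem}

This is a special case of Dold's theorem \cite{D}, \cite[Theorem 6.2.6]{Ma}, which also underlies the $\mathbb Z_p$-Tucker lemma. Indeed, if there were no such orbit, then subtracting the mean from $(f(\omega^iz))_{i\in\mathbb Z_p}$ and normalizing would give an equivariant map from the $(N-1)$-connected space $\mathrm E_N(\mathbb Z_p)$ to a sphere $S^{N-1}$ with a free $\mathbb Z_p$-action. Dold's theorem excludes such a map.

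To \emph{divide} a bounded open interval $J$ among $r$ thieves means to remove finitely many points, called \emph{cuts}, and to give each of the remaining open intervals to one thief. The \emph{share} of a thief is the union of the intervals he receives. The cuts belong to nobody.

\begin{lemma}\label{cut}
Let $r\ge2$, and let $\mathcal F_1,\dots,\mathcal F_m$ be families of non-empty compact subsets of $J$, none of which has $r$ pairwise disjoint members. Then $J$ can be divided among $r$ thieves with at most $(r-1)m$ cuts, so that no share contains a member of any of the families.
\end{lemma}

\begin{proof}
Suppose first that $r=p$ is a prime. Put $N=(p-1)m$ and rescale so that $J=(0,1)$. A matrix $z\in\mathrm E_N(\mathbb Z_p)$ describes a division with at most $N$ cuts: its column sums are the lengths of consecutive intervals, and each non-empty interval goes to the thief whose row holds the non-zero entry of that column. If $U(z)$ is the share of thief $0$, then the $p$ shares are $U(z),U(\omega z),\dots,U(\omega^{p-1}z)$. For $c\in[m]$, let
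$$C_c=\{z:\ U(z)\text{ contains no member of }\mathcal F_c\}.$$
This set is closed. Indeed, under a small change of $z$, positive entries stay positive and endpoints move only slightly, so a compact subset of $U(z)$ stays inside the share. Also, $C_c$ meets every orbit, since the $p$ shares are disjoint. By Theorem \ref{bu}, the map
$$f(z)=\bigl(\operatorname{dist}(z,C_1),\dots,\operatorname{dist}(z,C_m)\bigr)$$
is constant on some orbit. Each coordinate of $f$ vanishes somewhere on this orbit, and hence on all of it. So the orbit lies in every $C_c$, which gives the required division.

Now let $r=ab$ with $a,b\ge2$, and assume the lemma for $a$ and for $b$. The unions of $b$ pairwise disjoint members of $\mathcal F_c$ form a family with no $a$ pairwise disjoint members. So $(a-1)m$ cuts give shares $U_1,\dots,U_a$, none of which contains $b$ pairwise disjoint members of any $\mathcal F_c$. For each $i$, apply the lemma for $b$ to the families $\{F\in\mathcal F_c:F\subseteq U_i\}$, obtaining shares $V_{i1},\dots,V_{ib}$ with at most $(b-1)m$ cuts. None of the $ab$ sets $U_i\cap V_{ij}$ contains a member of any $\mathcal F_c$. Now make all the cuts at once; there are at most $(a-1)m+a(b-1)m=(r-1)m$ of them. Each remaining interval lies in exactly one set $U_i\cap V_{ij}$, and we give it to thief $(i,j)$.
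\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the lower bound remains. Take a proper coloring of $\KG^r(n,k,\mathcal P)$ with $t$ colors. In $J=(0,(r+1)l)$, consider the disjoint open intervals
$$I_j=\bigl((r+1)(j-1),\,(r+1)j\bigr),\qquad j=1,\dots,l.$$
Each $I_j$ contains exactly $r$ integers. Place the elements of $P_j$ at distinct integers of $I_j$, and call the other integers of $I_j$ \emph{vacant}. There are $rl-n$ vacant integers in all, and every vertex is now a finite subset of $J$.

Apply Lemma \ref{cut} to $t+l$ families: the $t$ color classes and, for each $j$, the family of compact subsets of $I_j$ of Lebesgue measure greater than $(r+1)/r$. None of these has $r$ pairwise disjoint members, because the coloring is proper and $I_j$ has length $r+1$. We get a division with at most $(r-1)(t+l)$ cuts.

Call the intersection of a share with one of the intervals $I_j$ a \emph{portion}, so that there are $rl$ disjoint portions. No portion has measure greater than $(r+1)/r$, since it would then contain a compact set with the same property. The $r$ portions in $I_j$ have total measure $r+1$, so every portion has measure exactly $(r+1)/r$.

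The cuts break $I_1,\dots,I_l$ into at most
$$l+(r-1)(t+l)=rl+(r-1)t$$
pieces. Each of the $rl$ portions has at least one piece, so at most $(r-1)t$ portions have more than one. Each of the other portions is an interval of length greater than $1$, and therefore contains an integer. At most $rl-n$ portions contain a vacant integer. Hence at least
\begin{equation}\label{count}
rl-(r-1)t-(rl-n)=n-(r-1)t
\end{equation}
portions contain an element of $[n]$.

No thief has $k$ such portions. Otherwise one element from each would form an admissible $k$-set inside his share, and this set belongs to a color class. Therefore $n-(r-1)t\le r(k-1)$, which is the lower bound.
\end{proof}

\begin{remark}
The argument up to \eqref{count} applies to a proper coloring of the admissible members of any family $\mathcal F$ of non-empty subsets of $[n]$. Choosing one element from each portion that has one gives $r$ disjoint admissible sets of total size at least $n-(r-1)t$, none of which contains a member of $\mathcal F$. So the colorability defect bound of K\v{r}\'{\i}\v{z} \cite{Kr} remains valid when only the admissible members are colored. This bound is known, in a stronger equitable form, from \cite{AJ2}.
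\end{remark}

\section{Proof of Corollary \ref{cor}}

For completeness we include the deduction, which is the one in \cite{F,AJ}. Choose a map $\pi:[\bar n]\to[n]$ with $|\pi^{-1}(i)|=s_i$ for all $i$, and let $\mathcal P$ be the partition of $[\bar n]$ into the non-empty fibers of $\pi$. The image of an admissible $k$-set is a $k$-set, and the images of $r$ pairwise disjoint sets cover each $i$ at most $s_i$ times. Thus a proper coloring of $\KG^r_S(n,k)$ pulls back to a proper coloring of $\KG^r(\bar n,k,\mathcal P)$, and Theorem \ref{main} gives the bound. \qed

\end{document}
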